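\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Reg}{\E_{\mathrm{reg}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\coho}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\defin}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
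\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title[Square products beyond Dynkin type]{Quantum dilogarithm identities for square products of quivers beyond Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14N35, 05E10}
\keywords{Quantum dilogarithm, Donaldson--Thomas invariant, square product, rapid decay cohomology, Kac polynomial}

\begin{document}

\begin{abstract}
Keller attached a quantum dilogarithm identity to every pair of alternating Dynkin quivers. For pairs of type $A$, Allman and Rim\'anyi made the identity explicit and proved it by computing the Betti numbers of the rapid decay cohomology of the square product. We determine how far this picture extends. If one quiver is Dynkin or extended Dynkin and the other is arbitrary, then the rapid decay cohomology is pure, lives in even degrees, and has an explicit ordered product as its generating function. This gives an identity for every pair of alternating Dynkin or extended Dynkin quivers. If both quivers are wild, then odd cohomology always occurs. In fact, the holomorphic forms of every smooth projective variety over $\Q$ then occur.
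\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\E(z)=\prod_{r\geq0}(1-q^{r+1/2}z)$ be the quantum dilogarithm series, and put
\[
\VV(z)=\E(-q^{1/2}z)^{-1}\,\E(-q^{-1/2}z)^{-1}.
\]
In suitable $q$-commuting variables, the quiver with one arrow gives the pentagon identity $\E(y_{10})\E(y_{11})\E(y_{01})=\E(y_{01})\E(y_{10})$. Doubling the arrow makes the left-hand side infinite \cite{KS08}:
\[
\E(y_{10})\E(y_{21})\E(y_{32})\cdots\VV(y_{11})\cdots\E(y_{23})\E(y_{12})\E(y_{01})=\E(y_{01})\E(y_{10}).
\]
Reineke \cite{Rei10} extended the pentagon identity to all Dynkin quivers. Keller \cite{Kel11,Kel17} then found an identity for the square product $Q\sq Q'$ of any two alternating Dynkin quivers. The first case is the oriented square $A_2\sq A_2$. If we double two opposite arrows of this square, the identity becomes
\begin{multline}\label{eqn:example}
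\prod_{r\geq0}^{\rightarrow}\E(y_{r+1,r,0,0})\E(y_{0,0,r+1,r})\cdot\VV(y_{1100})\VV(y_{1111})\VV(y_{0011})\cdot\prod_{r\geq0}^{\leftarrow}\E(y_{r,r+1,0,0})\E(y_{0,0,r,r+1})\\
=\E(y_{0100})\E(y_{0001})\E(y_{0110})\E(y_{1001})\E(y_{0010})\E(y_{1000}).
\end{multline}

Allman and Rim\'anyi \cite[Theorem~6.1]{AR18} wrote Keller's identity for $A_n\sq A_{n'}$ as an equality between an ordered product over horizontal roots and one over vertical roots. They showed that both products record the Betti numbers of the rapid decay cohomology of the square product, which vanishes in odd degrees. Our aim is to remove the hypothesis on the two quivers as far as possible. We call a connected quiver \emph{tame} if it is Dynkin or extended Dynkin, and \emph{wild} otherwise.

\begin{thm*}[cf.\ Theorem \ref{thm:mt}]
Let $Q$ and $Q'$ be connected alternating quivers.

If $Q$ is tame, then for every $Q'$ the Donaldson--Thomas series of $Q\sq Q'$ is an explicit ordered product $\HH(Q,Q')$, and this product is the generating function of the Betti numbers of the rapid decay cohomology. If $Q$ and $Q'$ are both tame, then
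\[
\HH(Q,Q')=\HH(Q',Q^{\op}).
\]
The rapid decay cohomology of $Q\sq Q'$ vanishes in odd degrees for all dimension vectors if and only if at least one of $Q$, $Q'$ is tame.
\end{thm*}

The factors of $\HH(Q,Q')$ are quantum dilogarithms, some with exponents read from the Kac polynomials of $Q'$, together with at most three explicit $q$-hypergeometric series. These series are absent when $Q$ is Dynkin or the Kronecker quiver. They can be traded for quantum dilogarithms when $Q'$ is Dynkin.

The proof has three parts. For the product formula we sort representations by their rows, as in \cite{AR18}. A reflection functor turns the contribution of the potential into a space of homomorphisms between adjacent rows, so no normal forms are needed. For the Betti numbers this stratification no longer suffices: in extended Dynkin type the strata have moduli, and hence odd cohomology of their own. We prove purity instead, by reducing to cyclic quivers and using the cohomological integrality theorem of Davison and Meinhardt \cite{DM20}. For two wild quivers we construct irreducible components of a module variety that dominate a prescribed projective variety.

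Let us place this among earlier results. For two Dynkin quivers the identity is Keller's; Rim\'anyi \cite{Rim26} recently gave combinatorial proofs for $A_2\sq A_2$. Genz and Koshevoy \cite{GK21} constructed maximal green sequences for the closely related triangle product of an acyclic quiver and a Dynkin quiver. So we do not regard the product formula for Dynkin $Q$ as new, although we reprove it. Products with extended Dynkin factors have been studied in physics \cite{Cec12,CD19}. For two Kronecker quivers our identity, after central factors are cancelled, is the one proposed by Del Monte and Longhi \cite{DL21} for local $\PP^1\times\PP^1$. With the one-loop quiver in place of $Q$, Mozgovoy \cite{Moz11} expressed the Donaldson--Thomas series through Kac polynomials, and Davison \cite{Dav23} proved purity; we adapt Davison's support argument. Our use of Mn\"ev universality follows the example of \cite{BB03,Vak06}. The new results are the formula and the purity theorem for an extended Dynkin quiver paired with an arbitrary quiver, and the converse for every wild pair.

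\subsection*{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:square} fix notation, and Section \ref{s:mt} states the main theorem. Sections \ref{s:rows} and \ref{s:regular} compute the Donaldson--Thomas series over finite fields. Section \ref{s:purity} proves purity, and Section \ref{s:wild} treats wild pairs. The pieces are assembled in Section \ref{s:proof}.

\section{Quiver preliminaries}\label{s:prelim}

\subsection{The quantum algebra}
For a quiver and a dimension vector $\gamma$, let $\Rep_\gamma$ be the representation space and $G_\gamma=\prod_v\GL_{\gamma(v)}$ the base change group. The Euler form is
\[
\chi(\gamma,\gamma')=\sum_v\gamma(v)\gamma'(v)-\sum_{v\to w}\gamma(v)\gamma'(w),
\]
and we put $\lambda(\gamma,\gamma')=\chi(\gamma',\gamma)-\chi(\gamma,\gamma')$. We use the conventions of \cite{AR18}. The \defin{completed quantum algebra} consists of formal series over $\Q(q^{1/2})$ in symbols $y_\gamma$, subject to $y_{\gamma+\gamma'}=-q^{-\lambda(\gamma,\gamma')/2}y_\gamma y_{\gamma'}$. With $x_\gamma=-y_\gamma$ and $\cP_n=\prod_{r=1}^n(1-q^r)^{-1}$ we have
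\[
x_\gamma x_{\gamma'}=q^{\lambda(\gamma,\gamma')/2}x_{\gamma+\gamma'},\qquad \E(y_\gamma)=\sum_{n\geq0}q^{n^2/2}\cP_n\,x_{n\gamma}.
\]
When we count over a finite field $\F$, we specialize $q^{1/2}$ to $|\F|^{-1/2}$. Thus an $n$-dimensional space has $q^{-n}$ elements, and $|\GL_n(\F)|^{-1}=q^{n^2}\cP_n$.

\subsection{Alternating quivers}\label{ss:alt}
An \defin{alternating quiver} $Q$ is a finite connected quiver with vertex set $I=I_0\sqcup I_1$, all of whose arrows go from $I_0$ to $I_1$. Multiple arrows are allowed. The opposite quiver $Q^{\op}$ is alternating, with the two parts exchanged. Let $e_i$ be the simple roots and $S_i$ the simple modules. For $\epsilon\in\Z/2$ let $s_\epsilon$ be the product of the simple reflections at the vertices of $I_\epsilon$, and for $r\geq0$ set
\[
\Phi_r^\epsilon=\{s_\epsilon s_{\epsilon+1}\cdots s_{\epsilon+r-1}\,e_i\;:\;i\in I_{\epsilon+r}\}.
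\]
We use the following standard facts, over $\C$ and over finite fields; see \cite{DR76,Hap88}.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} If $Q$ is Dynkin with Coxeter number $h$, its indecomposable modules are listed by their dimension vectors as $\Phi_0^0,\Phi_1^0,\ldots,\Phi^0_{h-1}$. Otherwise they are listed as
\[
\underbrace{\Phi_0^0,\ \Phi_1^0,\ \ldots}_{\text{preinjective}},\quad\text{regular modules},\quad\underbrace{\ldots,\ \Phi_1^1,\ \Phi_0^1}_{\text{preprojective}}.
\]
The order inside each $\Phi_r^\epsilon$ is arbitrary. A non-regular indecomposable has only scalar endomorphisms and no self-extensions. If $\pi$ precedes $\pi'$ and they are not both regular, then $\Hom(\pi,\pi')=0=\Ext^1(\pi',\pi)$.

\item\label{R2} For a $Q^{\op}$-module $N$, the reflected $Q$-module $\Sigma N$ has $(\Sigma N)_{i'}=N_{i'}$ for $i'\in I_1$, and $(\Sigma N)_i=\ker\big(\bigoplus_{a:i\to i'}N_{i'}\to N_i\big)$ for $i\in I_0$. The functor $\Sigma$ is an equivalence between the modules without summands $S_i$, $i\in I_0$, on the two sides, and it matches the regular modules. Its derived functor $\mathbf R\Sigma$ is an equivalence of bounded derived categories. It agrees with $\Sigma$ on the modules just named, sends $S_i$ to $S_i[-1]$ for $i\in I_0$, and acts on dimension vectors by $s_0$.

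\item\label{R3} Let $Q$ be extended Dynkin with minimal imaginary root $\delta$. The regular modules are closed under kernels, cokernels and extensions. They form a direct sum of tubes indexed by the closed points of $\PP^1$, with no $\Hom$ or $\Ext^1$ between different tubes. There are $t\leq3$ exceptional tubes, at rational points. One of rank $p$ is equivalent to the category of nilpotent representations of the cyclic quiver $C_p$, with arrows $a\to a+1$ for $a\in\Z/p$. The dimension vectors $\rho_1,\ldots,\rho_p$ of its simple objects satisfy $\rho_{a+1}=s_0s_1\rho_a$ and $\sum\rho_a=\delta$. Any other tube, at a point of degree $e$, is equivalent to the category of nilpotent representations of $C_1$ over the residue field, and its simple object has dimension vector $e\delta$.
\end{enumerate}

The indecomposables of a tube of rank $p$ are labelled by pairs $\pi=(a,n)\in\Z/p\times\Z_{>0}$. They are uniserial, of dimension vector $\rho_\pi=\rho_{a,n}=\rho_a+\cdots+\rho_{a+n-1}$. Sorting homomorphisms by the length of the image, we find that the dimension of $\Hom(\pi,\pi')$ for $\pi'=(a',n')$ is
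\begin{equation}\label{eqn:hom}
\hom(\pi,\pi')=\#\{m:1\leq m\leq\min(n,n'),\ a+m\equiv a'+n'\bmod p\}.
\end{equation}

\section{Square products}\label{s:square}

\subsection{The quiver with potential}
Let $Q$ and $Q'$ be alternating, with vertex sets $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ and Euler forms $\chi$ and $\chi'$. The \defin{square product} $Q\sq Q'$ has vertex set $I\times J$. The \defin{row} $I\times\{j\}$ carries a copy of $Q$ if $j\in J_0$, and of $Q^{\op}$ if $j\in J_1$. The \defin{column} $\{i\}\times J$ carries a copy of $Q'$ if $i\in I_1$, and of $Q'^{\op}$ if $i\in I_0$. Each pair of arrows $a:i\to i'$ of $Q$ and $b:j\to k$ of $Q'$ gives an oriented square
\[
(i,j)\to(i',j)\to(i',k)\to(i,k)\to(i,j).
\]
The potential $W$ is minus the sum of these squares, and $W_\gamma$ is its trace on $\Rep_\gamma$. We write $\chi_\square$ for the Euler form of $Q\sq Q'$. Exchanging the two coordinates gives an isomorphism of quivers with potential
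\begin{equation}\label{eqn:flip}
Q\sq Q'\cong Q'\sq Q^{\op},
\end{equation}
by which we identify their quantum algebras.

\subsection{The Donaldson--Thomas series and rapid decay cohomology}\label{ss:DT}
Write $\Rep_\gamma=Y_\gamma\times V_\gamma$, where $V_\gamma$ records the maps along the arrows of the columns $i\in I_0$. The function $W_\gamma$ is linear along $V_\gamma$. Let $Z_\gamma\subset Y_\gamma$ be the locus over which this linear function is zero. For a non-trivial additive character $\psi$ of $\F$, the \defin{Donaldson--Thomas series} is
\begin{equation}\label{eqn:DT}
\E_{Q\sq Q'}=\sum_\gamma q^{-\frac12\chi_\square(\gamma,\gamma)}\frac{\sum_{\phi\in\Rep_\gamma(\F)}\psi(W_\gamma(\phi))}{|G_\gamma(\F)|}\,x_\gamma
=\sum_\gamma q^{-\frac12\chi_\square(\gamma,\gamma)-\dim V_\gamma}\frac{|Z_\gamma(\F)|}{|G_\gamma(\F)|}\,x_\gamma.
\end{equation}

Over $\C$, the \defin{rapid decay cohomology} $\coho^*_\gamma$ is the rational $G_\gamma$-equivariant cohomology of the pair $(\Rep_\gamma,\{\operatorname{Re}W_\gamma\leq s\})$ for $s\ll0$. For every $s<0$ the second member of the pair is a bundle of half-spaces over $Y_\gamma\setminus Z_\gamma$. Hence, as in \cite[Section~4.8]{KS11},
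\begin{equation}\label{eqn:reduction}
\coho^n_\gamma\cong\coho^n_{G_\gamma}(Y_\gamma,Y_\gamma\setminus Z_\gamma)\cong\coho_c^{2N-n}([Z_\gamma/G_\gamma])^\vee(-N),\qquad N=\dim Y_\gamma-\dim G_\gamma.
\end{equation}
This gives $\coho^*_\gamma$ a mixed Hodge structure. It is \defin{of Tate type} if only Hodge types $(a,a)$ occur. Its Poincar\'e series is $\cP[\coho^*_\gamma]=\sum_nq^{n/2}\dim\coho^n_\gamma$.

\subsection{Tensor coordinates}
Give $\Z^I\otimes\Z^J$ the bilinear form $\langle\ ,\ \rangle=\chi\otimes\chi'$. For $\gamma\in\Z^{I\times J}$ with rows $\gamma_j$, put
\[
\iota\gamma=\sum_{j\in J_0}\gamma_j\otimes e_j+\sum_{k\in J_1}s_0\gamma_k\otimes e_k.
\]
The map $\iota$ is bijective. We write $x[\iota\gamma]=x_\gamma$ and $y[\iota\gamma]=y_\gamma$.

\begin{lem}\label{lem:form}
We have $\langle\iota\gamma,\iota\gamma\rangle=\chi_\square(\gamma,\gamma)+2\dim V_\gamma$ and
\[
x[\ell]\,x[\ell']=q^{(\langle\ell',\ell\rangle-\langle\ell,\ell'\rangle)/2}\,x[\ell+\ell'].
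\]
\end{lem}

\begin{proof}
The definition of $s_0$ gives $\chi(m,s_0n)=\sum_{i\in I_1}m_in_i-\sum_{i\in I_0}m_in_i$ and $\chi(s_0m,s_0n)=\chi(n,m)$. Therefore
\[
\langle\iota\gamma,\iota\gamma'\rangle-\chi_\square(\gamma,\gamma')=\sum_{b:j\to k}\ \sum_{i\in I_0}\big(\gamma(i,j)\gamma'(i,k)+\gamma(i,k)\gamma'(i,j)\big).
\]
This expression is symmetric, and it equals $2\dim V_\gamma$ when $\gamma'=\gamma$.
\end{proof}

\subsection{The ordered products}
Let $(\alpha,j)$ be the dimension vector that equals $\alpha$ in row $j$ and vanishes elsewhere. Set
\[
\HH_r^\epsilon=\prod_{j\in J_0}\ \prod_{\alpha\in\Phi_r^\epsilon}\E(y_{(\alpha,j)})\cdot\prod_{k\in J_1}\ \prod_{\alpha\in\Phi_r^{\epsilon+1}}\E(y_{(\alpha,k)}).
\]
By \ref{R1}, the factors in each double product commute.

Now let $Q$ be extended Dynkin, with $t$ exceptional tubes. For $0\neq d\in\N^J$ let $A_d(u)\in\Z[u]$ be the Kac polynomial of $Q'$, which counts absolutely indecomposable representations over the field with $u$ elements. Define
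\[
\KK=\prod_{d\neq0}\ \prod_{m\geq0}\E\big(-q^{1/2-m}\,y[\delta\otimes d]\big)^{-c_{d,m}},\qquad\text{where}\quad\sum_mc_{d,m}u^m=(u+1-t)A_d(u).
\]
To each exceptional tube attach the series
\begin{equation}\label{eqn:T}
\TT=\sum_{(d_\pi)}q^{\sum_{\pi,\pi'}\hom(\pi,\pi')\chi'(d_\pi,d_{\pi'})-\frac12\langle\ell,\ell\rangle}\Big(\prod_{\pi}\prod_{j\in J}\cP_{d_\pi(j)}\Big)x[\ell],\qquad\ell=\sum_\pi\rho_\pi\otimes d_\pi.
\end{equation}
Here $(d_\pi)$ runs over the finitely supported families in $\N^J$ indexed by $\Z/p\times\Z_{>0}$, and $\hom$ is given by \eqref{eqn:hom}. Call these series $\TT_1,\ldots,\TT_t$.

\begin{defn}
For $Q$ tame, the \defin{horizontal product} is
\[
\HH(Q,Q')=\begin{cases}
\HH_0^0\,\HH_1^0\cdots\HH^0_{h-1}&\text{if $Q$ is Dynkin,}\\[2pt]
(\HH_0^0\,\HH_1^0\,\HH_2^0\cdots)\ \KK\,\TT_1\cdots\TT_t\ (\cdots\HH_2^1\,\HH_1^1\,\HH_0^1)&\text{if $Q$ is extended Dynkin.}
\end{cases}
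\]
\end{defn}

Each coefficient involves only finitely many terms, so $\HH(Q,Q')$ lies in the completed quantum algebra of $Q\sq Q'$.

\section{The main theorem}\label{s:mt}

\begin{thm}\label{thm:mt}
Let $Q$ and $Q'$ be alternating quivers.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{mt:a} Let $Q$ be tame and $Q'$ arbitrary. Then $\E_{Q\sq Q'}=\HH(Q,Q')$ over every finite field, each $\coho^n_\gamma$ is pure of weight $n$, and
\[
\sum_\gamma q^{\chi_\square(\gamma,\gamma)/2}\,\cP[\coho^*_\gamma]\,x_\gamma=\HH(Q,Q').
\]
\item\label{mt:b} If $Q$ and $Q'$ are both tame, then $\HH(Q,Q')=\HH(Q',Q^{\op})$.
\item\label{mt:c} Let $Q$ be extended Dynkin and $Q'$ Dynkin. Then $\KK\,\TT_1\cdots\TT_t$ equals the finite product
\[
\prod_\beta^{\rightarrow}\Big(\VV(y[\delta\otimes\beta])\prod_{\text{tubes}}\E(y[\rho_{1,1}\otimes\beta])\cdots\E(y[\rho_{1,p-1}\otimes\beta])\cdot\E(y[\rho_p\otimes\beta])\cdots\E(y[\rho_2\otimes\beta])\Big).
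\]
Here $\beta$ runs over the positive roots of $Q'$ in the order of \ref{R1}, and the inner product is over the exceptional tubes of $Q$.
\item\label{mt:d} The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item at least one of $Q$, $Q'$ is tame;
\item $\coho^*_\gamma$ vanishes in odd degrees for every $\gamma$;
\item $\coho^*_\gamma$ is of Tate type for every $\gamma$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{s:proof}. For two quivers of type $A$, part \ref{mt:b} is \cite[Theorem~6.1]{AR18}; see Remark \ref{rem:AR}.

\begin{example}
Let $Q$ be the Kronecker quiver and $Q'=A_2$, so that $Q\sq Q'$ is the cycle $1\rightrightarrows2\to3\rightrightarrows4\to1$. Here $t=0$, and part \ref{mt:b} is \eqref{eqn:example}. For $\gamma=(1,1,1,1)$ the variety $Z_\gamma$ is the hypersurface $u(m_1n_1+m_2n_2)=0$, which has $2q^{-4}-2q^{-2}+q^{-1}$ points. Accordingly, the coefficient of $x_\gamma$ on each side of \eqref{eqn:example} is $(2-2q^2+q^3)/(1-q)^4$.
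\end{example}

\section{Counting along the rows}\label{s:rows}

In this section $Q$ and $Q'$ are arbitrary. The rows of a point of $Y_\gamma$ are $Q$-modules $M_j$ for $j\in J_0$, and $Q^{\op}$-modules $M_k$ for $k\in J_1$.

\begin{lem}\label{lem:fibre}
Over any field, the points of $Z_\gamma$ with given rows form the vector space $\bigoplus_{b:j\to k}\Hom_Q(M_j,\Sigma M_k)$.
\end{lem}

\begin{proof}
Fix $b:j\to k$, and write $M=M_j$ and $N=M_k$. The vertical maps over $b$ are $u_{i'}:M_{i'}\to N_{i'}$ for $i'\in I_1$, and $v_i:N_i\to M_i$ for $i\in I_0$. They contribute $-\sum_{a:i\to i'}\operatorname{Tr}(v_iN_au_{i'}M_a)$ to $W_\gamma$. This vanishes for all $v$ exactly when $\sum_{a:i\to i'}N_au_{i'}M_a=0$ for each $i\in I_0$. That condition says that $(u_{i'}M_a)_a$ maps $M_i$ into $(\Sigma N)_i$. Equivalently, $u$ extends to a homomorphism $M\to\Sigma N$, and the extension is unique.
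\end{proof}

We now work over $\F$. Put $L_j=M_j$ for $j\in J_0$ and $L_k=\mathbf R\Sigma M_k$ for $k\in J_1$. We call such a family $L$ of objects of the derived category of $Q$ a \defin{row tuple}. Its class is $\ell=\sum_j[L_j]\otimes e_j=\iota\gamma$, and its weight is
\[
\wt(L)=q^{-\langle\ell,\ell\rangle/2}\ \frac{\prod_{b:j\to k}|\Hom(L_j,L_k)|}{\prod_{j\in J}|\Aut L_j|}\ x[\ell].
\]
By \ref{R2} we have $\Aut L_k=\Aut M_k$. Also $\Hom(L_j,L_k)=\Hom(M_j,\Sigma M_k)$, since a module has no non-zero maps to $S_i[-1]$. Lemmas \ref{lem:form} and \ref{lem:fibre} therefore turn \eqref{eqn:DT} into
\begin{equation}\label{eqn:sumwt}
\E_{Q\sq Q'}=\sum_L\wt(L),
\end{equation}
where $L$ runs over the isomorphism classes of row tuples.

\begin{lem}\label{lem:split}
Let $L$ and $L'$ be row tuples. Suppose that
\[
\Hom(L_j,L'_k)=0\qquad\text{and}\qquad\Hom(L'_j,L_k[n])=0\quad(n\neq0)
\]
whenever $j=k$ or $Q'$ has an arrow $j\to k$. Then $\wt(L\oplus L')=\wt(L)\wt(L')$.
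\end{lem}

\begin{proof}
All homomorphisms and automorphisms counted by $\wt(L\oplus L')$ are block triangular. The off-diagonal block is an arbitrary element of $\Hom(L'_j,L_k)$, a space of dimension $\chi([L'_j],[L_k])$. These blocks contribute $q$ to the power
\[
\sum_j\chi([L'_j],[L_j])-\sum_{b:j\to k}\chi([L'_j],[L_k])=\langle\ell',\ell\rangle.
\]
The cross terms of $-\frac12\langle\ell+\ell',\ell+\ell'\rangle$ change this exponent to $\frac12(\langle\ell',\ell\rangle-\langle\ell,\ell'\rangle)$. Now apply Lemma \ref{lem:form}.
\end{proof}

Let $\Reg$ be the part of \eqref{eqn:sumwt} in which every $L_j$ is a regular module.

\begin{prop}\label{prop:three}
If $Q$ is Dynkin, then $\E_{Q\sq Q'}=\HH_0^0\cdots\HH^0_{h-1}$. Otherwise
\[
\E_{Q\sq Q'}=(\HH_0^0\,\HH_1^0\cdots)\ \Reg\ (\cdots\HH_1^1\,\HH_0^1).
\]
\end{prop}

\begin{proof}
Append the objects $S_i[-1]$, $i\in I_0$, to the end of the list in \ref{R1} as one more layer. By \ref{R2}, the rows in $J_0$ use every layer but the last, and the rows in $J_1$ use every layer but the first. Order the pairs $(\pi,j)$, with $\pi$ a non-regular indecomposable allowed in row $j$, layer by layer. Inside a layer put the pairs with $j\in J_1$ first. Keep the regular summands together as one block in the middle.

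The hypothesis of Lemma \ref{lem:split} holds between any earlier and any later summand. For different modules this is \ref{R1}. For the same object in two rows it follows from rigidity and from our placing $J_1$ first. Different objects $S_i[-1]$ have no morphisms of any degree between them. Finally, suppose the later summand is $S_i[-1]$ and the earlier one is a module $\pi$. The first condition is clear. The second is needed only when both lie in the same row of $J_1$. Then $\pi\not\cong S_i$, so $\Hom(S_i,\pi)=0$ because $S_i$ is simple and injective, and the condition follows.

Thus \eqref{eqn:sumwt} is an ordered product. The regular block gives $\Reg$, and a pair $(\pi,j)$ gives
\[
\sum_{n\geq0}\frac{q^{-n^2/2}}{|\GL_n(\F)|}\,x\big[n[\pi]\otimes e_j\big]=\E\big(y\big[[\pi]\otimes e_j\big]\big).
\]
It remains to undo $\iota$ in the rows of $J_1$. We have $s_0\Phi^0_{r+1}=\Phi^1_r$, $s_0\Phi^1_{r-1}=\Phi^0_r$, and $s_0(-e_i)=e_i$ for $i\in I_0$. So the $J_0$-part of each layer, followed by the $J_1$-part of the next layer, is one of the products $\HH_r^\epsilon$, in the order stated.
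\end{proof}

\begin{remark}\label{rem:AR}
Suppose $(\pi,j)$ precedes $(\pi',j')$ above. The same vanishing gives $\chi([\pi],[\pi'])\leq0$ if $j=j'$ or $j\to j'$, and $\chi([\pi'],[\pi])\geq0$ if $j=j'$ or $j'\to j$. By Lemma \ref{lem:form}, the form $\lambda$ is then non-negative on the two dimension vectors if $j=j'$, and non-positive if $j\neq j'$. This is the ordering rule of \cite[Section~5.2]{AR18}. Two orders obeying the rule differ only by exchanges of commuting factors.
\end{remark}

\section{The regular factor}\label{s:regular}

In this section $Q$ is extended Dynkin.

\begin{prop}\label{prop:reg}
For every $Q'$ we have $\Reg=\KK\,\TT_1\cdots\TT_t$.
\end{prop}

\begin{proof}
By \ref{R3} and Lemma \ref{lem:split}, $\Reg$ is a product of commuting factors, one for each tube. Consider a tube at a rational point, and write $L_j=\bigoplus_\pi\pi^{\oplus d_\pi(j)}$. Then
\[
|\Hom(L_j,L_k)|=q^{-\sum\hom(\pi,\pi')d_\pi(j)d_{\pi'}(k)},\qquad|\Aut L_j|=|\End L_j|\prod_\pi\cP_{d_\pi(j)}^{-1}.
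\]
So the factor of this tube is \eqref{eqn:T}. For $p=1$ we have $\hom(\pi,\pi')=\min(n,n')$ and $\langle\ell,\ell\rangle=0$, and the variables $x[\delta\otimes d]$ commute. Hua's formula \cite{Hua00} says precisely that the series \eqref{eqn:T} then equals
\[
\exp\Big(\sum_{r\geq1}\frac1r\sum_{d\neq0}\frac{A_d(q^{-r})}{q^{-r}-1}\,x[\delta\otimes rd]\Big).
\]
For a point of degree $e$, replace $q$ by $q^e$ and $\delta$ by $e\delta$. The complement of the $t$ exceptional points in $\PP^1$ has $q^{-r}+1-t$ points over the extension of $\F$ of degree $r$. Hence the product over all non-exceptional tubes has logarithm
\[
\sum_{r\geq1}\frac1r\sum_{d\neq0}\frac{(q^{-r}+1-t)A_d(q^{-r})}{q^{-r}-1}\,x[\delta\otimes rd].
\]
This is $\log\KK$, because $-\log\E(q^{1/2-m}x)=\sum_{r\geq1}\frac1r\,\frac{q^{-rm}}{q^{-r}-1}\,x^r$.
\end{proof}

By a \defin{$Q\otimes Q'$-module} we mean a module over the tensor product of the two path algebras. It can be viewed as a representation of $Q'$ in $Q$-modules, its rows, or as a representation of $Q$ in $Q'$-modules, its columns.

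\begin{prop}\label{prop:finite}
If $Q'$ is Dynkin, then $\Reg$ is the finite product in Theorem \ref{thm:mt}\ref{mt:c}.
\end{prop}

\begin{proof}
By definition, $\Reg$ is the sum of $q^{-\langle\ell,\ell\rangle/2}x[\ell]/|\Aut E|$ over the $Q\otimes Q'$-modules $E$ with regular rows, where $\ell$ is the dimension vector of $E$. We count these modules by columns. Write column $i$ as $\bigoplus_\beta U_{\beta,i}\otimes N_\beta$, where the $N_\beta$ are the indecomposable $Q'$-modules. By \ref{R1} the maps between columns are block triangular. The diagonal blocks make each $U_\beta$ a $Q$-module, and $E$ has a filtration with subquotients $U_\beta\otimes N_\beta$.

The rows of $E$ are regular if and only if all $U_\beta$ are regular. Sufficiency holds because regular modules are closed under extensions. For necessity, let $\beta$ be the first root that occurs. Then $U_\beta=\Hom_{Q'}(N_\beta,E)$ is the kernel of a map between direct sums of rows of $E$, so it is regular. The quotient $E/(U_\beta\otimes N_\beta)$ again has regular rows, and we conclude by induction.

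So the off-diagonal blocks are unconstrained. The computation of Lemma \ref{lem:split}, with $Q$ and $Q'$ exchanged, now gives
\[
\Reg=\prod_\beta^{\rightarrow}\ \sum_{U\text{ regular}}\frac{q^{-\chi([U],[U])/2}}{|\Aut U|}\,x\big[[U]\otimes\beta\big].
\]
Since $\chi'(\beta,\beta)=1$, the substitution $x_\alpha\mapsto x[\alpha\otimes\beta]$ respects multiplication. It therefore suffices to treat the case where $Q'$ is a single vertex, lying in $J_0$. In that case $\KK=\VV(y_\delta)\,\E(-q^{1/2}y_\delta)^t$, and $y_\delta$ commutes with all the variables involved.

Write $\TT(\rho_1,\ldots,\rho_p)$ for the series of a tube. For $p\geq2$, let $U$ be a nilpotent representation of $C_p$, with map $f:U_1\to U_2$. The kernel and image of $f$ give the unique filtration $U'\subset U''\subset U$ for which $U'$ is supported at vertex $1$, the map $f$ is invertible on $U''/U'$, and $U/U''$ is supported at vertex $2$. The representations with $f$ invertible form a tube of rank $p-1$. In a hereditary category, a unique filtration yields a product of counting series \cite[Lemma~6.1]{Rei03}. Hence
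\[
\TT(\rho_1,\ldots,\rho_p)=\E(y_{\rho_1})\ \TT(\rho_1+\rho_2,\rho_3,\ldots,\rho_p)\ \E(y_{\rho_2}).
\]
The recursion ends with $\TT(\delta)=\E(-q^{1/2}y_\delta)^{-1}$, by Hua's formula. These $t$ factors cancel against $\KK$, leaving the stated product.
\end{proof}

\section{Purity of the rapid decay cohomology}\label{s:purity}

We now work over $\C$. All stacks below are global quotients, and their cohomology and direct images are defined through finite-dimensional approximations of the Borel construction. The group $\coho^n_c$ has weights at most $n$. We call a stack \defin{pure} if, for all $n$, only the weight $n$ occurs. A stack is pure if it has a finite filtration by closed substacks with pure strata. Purity is preserved by passing to affine bundles, to gerbes for smooth unipotent groups, and to products with $BG$ for a connected linear group $G$.

\subsection{Cyclic quivers}
Fix $p\geq1$, and let $\fX_\ell$ be the stack of $C_p\otimes Q'$-modules of dimension vector $\ell$. In this subsection $\langle\ ,\ \rangle$ is formed with the Euler form of $C_p$, and $\delta=(1,\ldots,1)$. Note that $\delta\otimes d$ pairs to zero with every vector, on either side. The sum $z$ of the paths of length $p$ in $C_p$ is central. Its eigenvalues define a map
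\[
e:\fX_\ell\to\Sym^{|\ell|}\C,
\]
where $|\ell|$ is the total dimension. Let $\fN_\ell\subset\fX^\Delta_\ell\subset\fX_\ell$ be the closed substacks where $z$ is nilpotent and where $z$ has a single eigenvalue.

\begin{lem}\label{lem:diagonal}
The stacks $\fN_\ell$ and $\fX^\Delta_\ell$ are pure.
\end{lem}

\begin{proof}
On $\fN_\ell$ the rows fall into finitely many isomorphism classes. Each resulting stratum is a vector bundle over the classifying stack of the automorphism group of the rows, which is connected. So $\fN_\ell$ is pure.

If $\ell$ is not of the form $\delta\otimes d$, then $z$ is never invertible and $\fX^\Delta_\ell=\fN_\ell$. Let $\ell=\delta\otimes d$, and let $\fN'$ be the nilpotent stack for $C_1$ and $d$. The open substack of $\fX^\Delta_\ell$ where the first $p-1$ arrows of $C_p$ act invertibly is isomorphic to $\C\times\fN'$, the first coordinate being the eigenvalue. It contains $\fX^\Delta_\ell\setminus\fN_\ell=\C^*\times\fN'$. Hence the first map in the exact sequence
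\[
\coho^n_c(\C^*\times\fN')\to\coho^n_c(\fX^\Delta_\ell)\to\coho^n_c(\fN_\ell)
\]
factors through $\coho^n_c(\C\times\fN')$. This group and $\coho^n_c(\fN_\ell)$ are pure of weight $n$, so the middle term is too.
\end{proof}

Put $K_\ell=Re_!\Q[-\langle\ell,\ell\rangle]$. Every shift in this subsection carries the half Tate twist that makes it preserve purity. We use the following case of the cohomological integrality and wall-crossing theorems.

\begin{thm}[Davison--Meinhardt]\label{thm:DM}
There are complexes $B_\ell$ of monodromic mixed Hodge modules on $\Sym^{|\ell|}\C$ for $\ell\neq0$, and an ordering of these $\ell$, such that
\begin{equation}\label{eqn:DM}
\bigoplus_\ell K_\ell\cong\bigotimes_{\ell\neq0}^{\rightarrow}\Sym(B_\ell),
\end{equation}
compatibly with the grading by dimension vectors. Products and graded symmetric powers are formed by convolution along the addition of cycles. The product of terms of dimension vectors $\ell$ and $\ell'$ is shifted by $\langle\ell,\ell'\rangle-\langle\ell',\ell\rangle$.
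\end{thm}

To obtain this form, take the quiver of $C_p\otimes Q'$ and add, for each commutation relation $r$, an arrow $c_r$ in the opposite direction. Use the potential $\sum c_r\,r$. Apply \cite[Theorems~A and~B, and Section~4.1]{DM20} with a generic stability condition. Then push forward along the eigenvalue map, which factors through the coarse moduli space and is additive under direct sums. Dimensional reduction along the arrows $c_r$ \cite[Theorem~A.1]{Dav17} identifies the direct image of the normalized vanishing cycle complex with $K_\ell$.

\begin{prop}\label{prop:cyclic}
The stack $\fX_\ell$ is pure.
\end{prop}

\begin{proof}
We first show, by induction on $|\ell|$, that $B_\ell$ is supported on the small diagonal $\C\subset\Sym^{|\ell|}\C$; compare \cite[Lemma~4.1]{Dav23}. Let $D=\sum n_w\cdot w$ be a cycle with at least two distinct points. A module splits canonically into the generalized eigenspaces of $z$. Those with $w\neq0$ have dimension vectors of the form $\delta\otimes d$, which produce no shifts. Hence the stalks satisfy
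\begin{equation}\label{eqn:stalk}
(K_\ell)_D\cong\bigoplus_{\sum\ell_w=\ell,\ |\ell_w|=n_w}\ \bigotimes_w(K_{\ell_w})_{n_w\cdot w}.
\end{equation}
Now take the stalk of \eqref{eqn:DM} at $D$ in dimension vector $\ell$. One summand is $(B_\ell)_D$. The others are built from complexes $B_{\ell'}$ with $|\ell'|<|\ell|$, which are supported on small diagonals. Group their factors by the point $w$. This causes no shifts, since a non-zero stalk of $B_{\ell'}$ at $w\neq0$ forces $\ell'=\delta\otimes d$. By \eqref{eqn:DM} at each cycle $n_w\cdot w$, these other summands add up to the right-hand side of \eqref{eqn:stalk}. All stalks are finite-dimensional in each degree, so $(B_\ell)_D=0$.

Since $B_\ell$ is a direct summand of $K_\ell$, its compactly supported cohomology is therefore a summand of a shift of $\coho^*_c(\fX^\Delta_\ell)$. This is pure by Lemma \ref{lem:diagonal}. By \eqref{eqn:DM} and the K\"unneth formula, $\coho^*_c(\fX_\ell)$ is a sum of shifted summands of tensor products of such groups.
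\end{proof}

\subsection{Tame quivers}

\begin{prop}\label{prop:pure}
If $Q$ is tame, then $[Z_\gamma/G_\gamma]$ is pure for all $Q'$ and $\gamma$.
\end{prop}

\begin{proof}
If $Q$ is Dynkin, the rows fall into finitely many isomorphism classes. By Lemma \ref{lem:fibre}, the argument given for $\fN_\ell$ applies.

Let $Q$ be extended Dynkin. We first show that the stack $\fR_\ell$ of $Q\otimes Q'$-modules with regular rows is pure. By \cite{GL87}, regular $Q$-modules are equivalent to finite length sheaves on an orbifold curve with coarse space $\PP^1$. The equivalence is given by a tilting bundle, so it holds in families. Near the point of a tube of rank $p\geq1$, the curve is isomorphic to $[\C/\mu_p]$ near the origin. Finite length sheaves on $[\C/\mu_p]$ are the representations of $C_p$.

Push the rows forward to $\PP^1$ and add their support cycles. This defines a map $\sigma:\fR_\ell\to\Sym^n\PP^1$. A finite length sheaf splits according to its support. So, \'etale locally near a cycle $D$, the map $\sigma$ is a finite disjoint union of products of the analogous maps $\fX_{\ell'}\to\Sym^{n'}\C$ near the cycles $n'\cdot0$. There is one factor for each point that lies in $D$ or is an orbifold point. The costalk of $R\sigma_!\Q$ at $D$ is thus a sum of tensor products of costalks at the cycles $n'\cdot0$.

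Scaling $z$ contracts $\Sym^{n'}\C$ to $n'\cdot0$. By the contraction principle, the costalk there is $\coho^*_c(\fX_{\ell'})$, which is pure by Proposition \ref{prop:cyclic}. A lower bound on weights can be tested on costalks, and is preserved by ordinary direct image \cite[4.5--4.6]{Sai90}. Hence $R\sigma_!\Q$ has weights at least $0$. Since $\Sym^n\PP^1$ is projective, $\coho^m_c(\fR_\ell)=\coho^m(\Sym^n\PP^1,R\sigma_!\Q)$ has weights at least $m$. So $\fR_\ell$ is pure.

Finally, stratify $[Z_\gamma/G_\gamma]$ by the Harder--Narasimhan types of the rows, with the defect divided by the total dimension as slope. The parts of positive, zero and negative slope are the preinjective, regular and preprojective parts. Refine further by the isomorphism classes of the non-regular parts, of which there are finitely many. Let $A$ be the product of their automorphism groups. By Lemma \ref{lem:fibre} and \ref{R2}, passing to subquotients maps the stratum to $\fR_\ell\times BA$ for some $\ell$. By \ref{R1}, the three-step filtration of each row splits, and each $\Hom$ space between a non-regular part and a regular part has constant dimension. The map is therefore a composite of affine bundles and gerbes for smooth unipotent groups. So every stratum is pure.
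\end{proof}

\section{Odd cohomology for wild pairs}\label{s:wild}

Let $\Theta_m$ be the quiver with two vertices and $m$ parallel arrows.

\begin{lem}\label{lem:embed}
Let $Q$ be wild. For some $m\geq3$ there is a fully faithful exact functor $F$ from $\Theta_m$-modules to $Q$-modules whose essential image is open in every representation space. On these open sets the inverse functor can be applied in families.
\end{lem}

\begin{proof}
We choose a full subquiver $Q_*$, a rigid $Q_*$-module $P$ with $\End P=\C$, and a vertex $v\notin Q_*$. Let $m$ be the sum of $\dim P_w$ over all arrows joining $v$ to a vertex $w$ of $Q_*$. We need $m\geq3$.

If two vertices are joined by at least three arrows, take one as $Q_*$ and the other as $v$. Otherwise let $Q_*$ be a minimal connected full subquiver that is not Dynkin. It is a double arrow, a chordless cycle or an extended Dynkin tree. So $Q_*\neq Q$, and some vertex $v$ outside $Q_*$ is adjacent to it. Take for $P$ an indecomposable preprojective module of dimension at least $3$ at every vertex of $Q_*$.

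Consider the modules $M$ supported on $Q_*\cup\{v\}$ whose restriction to $Q_*$ is $P\otimes U$ for a vector space $U$. This is an open condition, because $P\otimes U$ is rigid. Since $v$ is a source or a sink, the remaining data are $m$ linear maps between $M_v$ and $U$, all in the same direction. As $\End P=\C$, this gives an equivalence with $\Theta_m$-modules. In a family, $U=\Hom(P,M|_{Q_*})$ has constant dimension, so it is a vector bundle.
\end{proof}

We use Mn\"ev's theorem in the form \cite[Th\'eor\`eme~I.14]{Laf03}. For every affine scheme $B$ of finite type over $\Z$, there is a matroid of rank $3$ whose space of realizations in $\PP^2$, up to projective equivalence, is an open subscheme of some $B\times\mathbb A^N$ that surjects onto $B$.

\begin{thm}\label{thm:wild}
Let $Q$ and $Q'$ be wild, and let $X$ be a smooth, projective, geometrically connected variety over $\Q$. Then there are $\gamma$ and $c$, and morphisms of mixed Hodge structures
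\[
\coho^n(X(\C))(-c)\to\coho_\gamma^{n+2c}\qquad(n\geq0),
\]
that are injective on holomorphic $n$-forms.
\end{thm}

\begin{proof}
Let $F$, $m$ and $F'$, $m'$ be given by Lemma \ref{lem:embed} for $Q$ and $Q'$.

\emph{Step 1: modules with endomorphisms.} Consider the open subset of $Z_\gamma$ where the rows in $J_1$ have no summand $S_i$ with $i\in I_0$. By Lemma \ref{lem:fibre} and \ref{R2}, its orbits correspond to $Q\otimes Q'$-modules with the same property. Impose the further open condition that all columns lie in the image of $F'$, with the first arrow of $\Theta_{m'}$ invertible. Such a module amounts to a $Q$-module $M$ with endomorphisms $\xi_2,\ldots,\xi_{m'}$, and its rows are sums of copies of $M$. Every $(M,\xi)$ with no simple summand in $M$ arises in this way, for a $\gamma$ determined by the dimension vector of $M$. Locally, $(M,\xi)$ can be chosen to depend continuously on the point of $Z_\gamma$.

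\emph{Step 2: configurations.} For a proper subspace $K\subset\C^m$, let $M_K$ be the image under $F$ of the $\Theta_m$-module $(\C,\C^m/K)$ whose arrows send $1$ to the images of the standard basis vectors. It is not simple. The space $\Hom(M_K,M_{K'})$ is one-dimensional if $K\subset K'$, and zero otherwise. Every module close to $M_K$ is isomorphic to $M_{K'}$ with $K'$ close to $K$.

Apply Mn\"ev's theorem to a model $B$ of a dense affine open subset of $X$. Let $\varphi$ run over the flats of the matroid of rank $1$ and $2$, and also the flat of rank $3$ if $m>3$. A \emph{configuration} is a family of subspaces $K_\varphi\subset\C^m$ with $\dim K_\varphi=\operatorname{rk}\varphi$, such that $K_\varphi\subset K_{\varphi'}$ exactly when $\varphi\subset\varphi'$. This is the same as a realization of the matroid in a plane of $\PP^{m-1}$.

Fix distinct positive integers $\mu_\varphi$. Let $\Omega\subset Z_\gamma$ be the set of points $(M,\xi)$ such that
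\begin{itemize}[leftmargin=*]
\item $\xi_2$ is diagonalizable, and its eigenspaces $M_1,\ldots,M_r$ are isomorphic to the modules $M_{K_\varphi}$ of a configuration, with $M_{K_\varphi}$ occurring $\mu_\varphi$ times;
\item $\xi_2$ and $\xi_3$ generate the algebra $\End M$.
\end{itemize}
Every configuration occurs. Indeed, take for $\xi_3$ the sum of one generator from each non-zero $\Hom(M_a,M_b)$. The spectral projectors of $\xi_2$ then recover all these generators.

\emph{Step 3: $\Omega$ is open.} Let $(M',\xi')$ be close to $(M,\xi)\in\Omega$ in the classical topology. The spectral projectors of $\xi'_2$ near those of $\xi_2$ give a decomposition $M'=\bigoplus_aM'_a$ with $M'_a$ close to $M_a$. So each $M'_a$ is of the form $M_{K'}$, and semicontinuity gives
\begin{equation}\label{eqn:semi}
\dim\Hom(M'_a,M'_b)\leq\dim\Hom(M_a,M_b).
\end{equation}
On the other hand, linearly independent words in $\xi_2,\xi_3$ remain independent in $\xi'_2,\xi'_3$. Thus
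\[
\dim\End M'\geq\dim\C\langle\xi'_2,\xi'_3\rangle\geq\dim\End M.
\]
Summing \eqref{eqn:semi} over $a$ and $b$, we see that all these inequalities are equalities. So the new subspaces satisfy exactly the same inclusions as the old ones, and $\xi'_2,\xi'_3$ generate $\End M'$. Also $\xi'_2$ is scalar on each $M'_a$. Hence $(M',\xi')\in\Omega$. The set $\Omega$ is constructible by Chevalley's theorem, so it is Zariski open.

Since the $\mu_\varphi$ are distinct, the Krull--Schmidt theorem recovers the labelled configuration from $M$. This defines a $G_\gamma$-invariant surjection $f:\Omega\to B(\C)$ with constructible graph, and we have just seen that $f$ is continuous. In characteristic zero such a map is a morphism on a dense open set. Therefore some irreducible component $A$ of $Z_\gamma$ has a smooth invariant dense subset $A^\circ$, open in $Z_\gamma$, on which $f$ is a dominant morphism to $X_\C$.

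\emph{Step 4: the classes.} Let $\tilde A\subset A\times X_\C$ be the closure of the graph of $f|_{A^\circ}$. The projection $\mathrm{pr}_1:\tilde A\to Z_\gamma$ is proper and equivariant. Send $\omega\in\coho^n(X(\C))$ to
\[
\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*\,\omega\cap[\tilde A]\big)
\]
in the equivariant Borel--Moore homology of $Z_\gamma$. By \eqref{eqn:reduction} this defines a morphism as in the statement, with $c$ the codimension of $A$ in $Y_\gamma$. Restricting to $A^\circ$ and forgetting the group action turns the class into $f^*\omega\in\coho^n(A^\circ)$. Suppose $\omega$ is a non-zero holomorphic form. Then $f^*\omega$ is a non-zero form that extends holomorphically to a smooth compactification of $A^\circ$. By Deligne's mixed Hodge theory, its class in $\coho^n(A^\circ;\C)$ is non-zero.
\end{proof}

Theorem \ref{thm:wild} concerns individual cohomology groups, whose contributions to a point count might cancel. We do not know whether $\E_{Q\sq Q'}$ fails to be given by rational functions for every wild pair. It does fail for some.

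\begin{prop}
For $Q=\Theta_3$ and a suitable $Q'$, some coefficient of $\E_{Q\sq Q'}$, as a function of the field $\F$, is not a rational function of $q^{1/2}$.
\end{prop}

\begin{proof}
Let $J_0$ and $J_1$ be the sets of $9$ points and $12$ lines of the affine plane over $\F_3$. Join $j$ to $k$ by $n_{jk}\in\{1,2\}$ arrows, and let $\gamma$ be $1$ at every vertex. The rows are then vectors $M_j\in\F^3$ and covectors $M_k$. For $T\subset J_0\times J_1$, let $N_T$ be the number of choices of rows for which $M_k(M_j)=0$ exactly when $(j,k)\in T$. By Lemma \ref{lem:fibre},
\[
|Z_\gamma(\F)|=\sum_TN_T\prod_{(j,k)\in T}q^{-n_{jk}}.
\]
As the $n_{jk}$ vary, these equations form a linear system whose matrix is a tensor power of the invertible matrix $\left(\begin{smallmatrix}1&q^{-1}\\1&q^{-2}\end{smallmatrix}\right)$. If all the left-hand sides were rational functions, every $N_T$ would be one.

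Let $T$ be the incidence relation. Then $N_T\neq0$ exactly when the Hesse configuration can be realized in $\PP^2(\F)$, which holds if and only if $z^2+z+1$ has a root in $\F$. So $N_T$ vanishes for $|\F|\equiv2\bmod3$ but not for $|\F|\equiv1\bmod3$. No rational function behaves in this way.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:mt}]
Let $Q$ be tame. Propositions \ref{prop:three} and \ref{prop:reg} give $\E_{Q\sq Q'}=\HH(Q,Q')$ over every finite field. Rational functions that agree at infinitely many values of $q^{1/2}$ are equal. So part \ref{mt:b} follows from \eqref{eqn:flip}, and part \ref{mt:c} from Propositions \ref{prop:reg} and \ref{prop:finite}.

We turn to the rest of \ref{mt:a}. Purity follows from Proposition \ref{prop:pure} and \eqref{eqn:reduction}. The series in the elements $q^{\langle\ell,\ell\rangle/2}x[\ell]$ with coefficients in $\Q(q)$ form an algebra, by Lemma \ref{lem:form}, and this algebra contains every factor of $\HH(Q,Q')$. By \eqref{eqn:DT}, $|Z_\gamma(\F)|$ is therefore a rational function of $|\F|$. It takes integer values, so it is a polynomial. By Katz's theorem \cite{Kat08}, the Hodge--Deligne polynomial of $Z_\gamma$ is the same polynomial in the product of the two Hodge variables. Dividing by that of $G_\gamma$ gives the Hodge--Deligne series of $[Z_\gamma/G_\gamma]$. Purity rules out cancellation between different degrees in this series. Hence $\coho^*_\gamma$ is of Tate type and vanishes in odd degrees, and \eqref{eqn:reduction} gives
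\[
\cP[\coho^*_\gamma]=q^{\dim Y_\gamma-\dim G_\gamma}\,\frac{|Z_\gamma(\F)|}{|G_\gamma(\F)|}
\]
as rational functions of $q=|\F|^{-1}$. Since $\dim Y_\gamma+\dim V_\gamma-\dim G_\gamma=-\chi_\square(\gamma,\gamma)$, the coefficient of $x_\gamma$ in \eqref{eqn:DT} is $q^{\chi_\square(\gamma,\gamma)/2}\cP[\coho^*_\gamma]$. This proves \ref{mt:a}.

For \ref{mt:d}, note that $W_\gamma^{-1}(-1)$ is an affine bundle over $Y_\gamma\setminus Z_\gamma$. The mixed Hodge structure on $\coho^*_\gamma$ is thus that of the pair $(\Rep_\gamma,W_\gamma^{-1}(-1))$, and it is unchanged under \eqref{eqn:flip}. So the previous paragraph shows that (i) implies (ii) and (iii). If (i) fails, apply Theorem \ref{thm:wild} to an elliptic curve with $n=1$. Then the Hodge type $(c+1,c)$ occurs in $\coho_\gamma^{2c+1}$, so both (ii) and (iii) fail.
\end{proof}

\end{document}
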